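# Short proofs of the Čučković–Şahutoğlu theorems on compact Hankel operators and boundary discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čučković and Şahutoğlu proved that, on a smooth bounded pseudoconvex domain in $\mathbb C^n$ whose Levi form has rank at least $n-2$, a smooth symbol with compact Hankel operator is holomorphic along every analytic disc in the boundary. We prove this from Taylor's formula, one application of Hörmander's $L^2$ theorem, and Montel's theorem. The proof needs only a continuous symbol and a boundary that is $C^2$ near the disc. We also give short proofs of their two theorems on convex domains.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded domain with boundary $b\Omega$. Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto the subspace $A^2(\Omega)$ of holomorphic functions. The Hankel operator with symbol $\beta\in C(\overline\Omega)$ is
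$$H_\beta:A^2(\Omega)\to L^2(\Omega),\qquad H_\beta g=\beta g-P(\beta g).$$
We write $\Delta$ for the unit disc and $\|\cdot\|$ for the norm of $L^2(\Omega)$. The main theorem is the following.

**Theorem A.** *Let $\Omega$ be bounded and pseudoconvex, and let $f:\Delta\to b\Omega$ be holomorphic. Suppose that $b\Omega$ is $C^2$ near each point of $f(\Delta)$ and that its Levi form has rank at least $n-2$ at these points. If $\beta\in C(\overline\Omega)$ and $H_\beta$ is compact, then $\beta\circ f$ is holomorphic.*

It has two companions for convex domains.

**Theorem B.** *Let $\Omega$ be bounded and convex, and let $\beta\in C(\overline\Omega)$. If $H_\beta$ is compact, then $\beta\circ f$ is holomorphic for every holomorphic $f:\Delta\to b\Omega$.*

**Theorem C.** *Let $\Omega$ be bounded and convex with $C^2$ boundary, and let $\beta\in C(\overline\Omega)$. If $\beta\circ f$ is holomorphic for every holomorphic $f:\Delta\to b\Omega$, then $H_\beta$ is compact.*

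These contain Theorems 1, 2 and 3 of Čučković and Şahutoğlu [8], and hence both corollaries of that paper. In [8] the domains and symbols are $C^\infty$, and Theorem C is proved for $n=2$.

### Previous results

Clos, Çelik and Şahutoğlu [7] proved Theorem A for $n=2$ with continuous symbols and Lipschitz boundary. Theorem B is due to the same authors, with a correction and an extension to forms by Çelik, Şahutoğlu and Straube [5].

The latter authors [6] proved the converse on all bounded convex domains for symbols in $C^1(\overline\Omega)$. Zimmer [17] obtained the equivalence for continuous symbols within his theory of bounded intrinsic geometry, which covers bounded convex domains.

For $n\ge3$, the only earlier proof I know under the Levi rank hypothesis is that of [8], which builds on Şahutoğlu and Straube [15]. The hypothesis cannot simply be dropped. A recent preprint of Wang, Yuan and Zhang [16] constructs a smooth bounded pseudoconvex domain in $\mathbb C^3$ with a boundary disc and a compact $\bar\partial$-Neumann operator, so every $H_{\bar z_j}$ is compact there.

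### What is new

The contribution is the three proofs. The statements of Theorems B and C are known. I have not found Theorem A in the literature at the stated regularity for $n\ge3$.

For Theorem A, the ingredients of [8] are replaced as follows.

| In [8] | Here |
|---|---|
| Coordinates with constant real normal along the disc, from [15] and Bedford–Fornæss [1] | Cauchy–Schwarz for the Levi form and Taylor's formula; the real normal may rotate |
| Fu's lower bound for the Bergman kernel [11], which rests on Ohsawa–Takegoshi extension, and a comparison of kernels | The explicit function $t^n(t^2-w)^{-n}$ and one $\bar\partial$-correction |
| Localization and biholomorphic invariance of compactness | Not needed; compactness is used once, on $\Omega$ |
| Kohn's formula and integration by parts on slices | Montel's theorem, which exhibits $\beta\circ f$ as a quotient of holomorphic functions |

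The proof of Theorem B is one averaging argument. Unlike [5, 7, 8], it needs neither the affine structure of boundary varieties nor function theory on a transverse slice.

The proof of Theorem C uses polynomial approximation and one explicit weight. It does not use the compactness theorem of Fu and Straube [12], on which [8] relies, or the Bergman metric estimates behind [6, 17].

### Borrowed ideas

Testing against concentrated holomorphic functions on nearby discs goes back to Catlin [3] and Diederich–Pflug [10]. The holomorphy of the functions $a_j$ in Step 1 below is the elementary part of the normalization in [1, 15], and we reprove it. For $n=2$, sectors already replace a constant normal in [7].

The cutoff with a logarithmic weight is the standard device for localizing Bergman kernels, and the dilations are those of Pinchuk's scaling method. Approximating a symbol by quotients $P(\beta G)/G$ is in the spirit of Luecking [14] and Zimmer [17].

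Section 3 takes from [5, 7] the use of functions of the normal variable alone and of the weak Cauchy–Riemann equation. Section 4 uses the Shilov–Bishop idea of gluing over the fibres of a real map, and bounded weights with large Hessians as in Catlin [4].

## 2. Proof of Theorem A

We use Hörmander's theorem in its basic form [13, Theorem 4.4.2].

**(H1)** *Let $\Omega$ be bounded and pseudoconvex, $\varphi$ plurisubharmonic on $\Omega$, and $\alpha$ a $\bar\partial$-closed $(0,1)$-form with $\int_\Omega|\alpha|^2e^{-\varphi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with*
$$\int_\Omega|u|^2e^{-\varphi}\le C_\Omega\int_\Omega|\alpha|^2e^{-\varphi},$$
*where $C_\Omega$ depends only on $\Omega$.*

We may assume that $f$ is nonconstant. The zeros of $f'$ are then isolated, and isolated singularities of the continuous function $\beta\circ f$ are removable. After reparametrizing, it therefore suffices to show that $\beta\circ f$ is holomorphic near $0$ when $f'(0)\neq0$.

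Put $p=f(0)$, and let $\rho$ be a $C^2$ defining function for $\Omega$ near $p$.

### Step 1. Coordinates

*There are holomorphic coordinates $(\zeta,v,w)\in\mathbb C\times\mathbb C^{n-2}\times\mathbb C$ on a neighbourhood $U$ of $p$ in which $f(\zeta)=(\zeta,0,0)$ and*
$$\bigl|\rho-\operatorname{Re}w-|v|^2\bigr|\le\tfrac12\bigl(|w|+|v|^2\bigr).\tag{1}$$
When $n=2$, the variable $v$ is absent.

Choose coordinates with $f(\zeta)=(\zeta,0,0)$. Since $\rho(\zeta,0,0)=0$, a linear change in $(v,w)$ gives $d\rho(0)=\operatorname{Re}dw$. For small $\zeta$ put
$$a_j(\zeta)=(\rho_{v_j}/\rho_w)(\zeta,0,0).$$

Along the disc, the vectors $\partial_\zeta$ and $\partial_{v_j}-a_j\partial_w$ are complex tangent to $b\Omega$, and $\rho_{\zeta\bar\zeta}=0$. The Levi form is positive semidefinite, so Cauchy–Schwarz shows that $\partial_\zeta$ lies in its kernel. Hence, along the disc,
$$0=\rho_{v_j\bar\zeta}-a_j\rho_{w\bar\zeta}=\rho_w\,\frac{\partial a_j}{\partial\bar\zeta}.$$
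Thus the $a_j$ are holomorphic, and $a_j(0)=0$. Take $w+\sum_j a_j(\zeta)v_j$ as the new $w$. We still have $d\rho(0)=\operatorname{Re}dw$, and now $\rho$ and its first $v$-derivatives vanish at every point $(\zeta,0,0)$.

By Taylor's formula, as $(\zeta,v,w)\to0$,
$$\rho(\zeta,v,w)-\rho(\zeta,v,0)=\operatorname{Re}w+o(|w|),$$
$$\rho(\zeta,v,0)=\operatorname{Re}Q(v)+L(v)+o(|v|^2).$$
Here $Q$ is a holomorphic quadratic form and $L$ is the Levi form at $p$ in the $v$-directions. Since $\partial_\zeta$ lies in the kernel and the rank is at least $n-2$, the form $L$ is positive definite.

Take $w+Q(v)$ as the new $w$, and change $v$ linearly so that $L(v)=|v|^2$. This changes $|w|+|v|^2$ only by a factor bounded above and below, so
$$\rho=\operatorname{Re}w+|v|^2+o(|w|+|v|^2).$$
This gives (1) on a small $U$. We also take $U$ so small that the coordinates are bounded on it and coordinate volume is comparable to Euclidean volume.

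From now on $t>0$ is small, and constants $C$ do not depend on $t$. By (1), the point $q_t=(0,0,-t^2)$ lies in $\Omega$.

### Step 2. Test functions

*There are $G_t\in A^2(\Omega)$ with*
$$\|G_t\|\le C,\qquad G_t(q_t)=(2t)^{-n}.\tag{2}$$

On $\Omega\cap U$, inequality (1) gives $2\operatorname{Re}w+|v|^2<|w|$. Therefore $|v|^2<3|w|$ and
$$|t^2-w|^2\ge t^4-t^2|w|+|w|^2\ge\tfrac14(t^2+|w|)^2.$$
So the function
$$g_t=\frac{t^n}{(t^2-w)^n}$$
is holomorphic on $\Omega\cap U$, and $g_t(q_t)=(2t)^{-n}$. Integrating first in $\zeta$ and $v$, and then substituting $w=t^2\omega$, we get
$$\int_{\Omega\cap U}|g_t|^2\le C\int_{\mathbb C}\frac{t^{2n}|w|^{n-2}}{(t^2+|w|)^{2n}}\,dA(w)=C\int_{\mathbb C}\frac{|\omega|^{n-2}}{(1+|\omega|)^{2n}}\,dA(\omega)<\infty.$$

Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $p$. Apply (H1) to $\alpha=g_t\bar\partial\chi$, extended by zero, with $\varphi(z)=2n\log|z-q_t|$ in the original coordinates of $\mathbb C^n$. Uniformly for small $t$, the weight $|z-q_t|^{-2n}$ is bounded above on the support of $\bar\partial\chi$. We obtain $u_t$ with
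$$\bar\partial u_t=g_t\bar\partial\chi,\qquad\int_\Omega\frac{|u_t|^2}{|z-q_t|^{2n}}\le C.$$

Then $G_t=\chi g_t-u_t$ is holomorphic, and $\|G_t\|\le C$ because $\Omega$ is bounded. Since $u_t=\chi g_t-G_t$ is continuous and the weight is not integrable near $q_t$, we have $u_t(q_t)=0$. This proves (2).

### Step 3. Rescaling

Let $q=(0,0,-1)$ and
$$\Phi_t(\zeta,v,w)=(\zeta,tv,t^2w),$$
so that $\Phi_t(q)=q_t$. By (1),
$$2\rho\le2\operatorname{Re}w+|w|+3|v|^2\quad\text{on }U.$$
The right side is negative near $q$, and composing it with $\Phi_t$ multiplies it by $t^2$. Hence there is a small ball $D$ centred at $q$ such that $\Phi_t(D)\subset\Omega\cap U$ for all small $t$.

The real Jacobian of $\Phi_t$ is $t^{2n}$. Thus the volume of $\Phi_t(D)$ tends to $0$, and
$$\|t^n\,h\circ\Phi_t\|_{L^2(D)}\le C\|h\|_{L^2(\Phi_t(D))}\qquad\text{for }h\in L^2(\Omega).\tag{3}$$
By (2) and (3), the holomorphic functions
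$$A_t=t^n\,G_t\circ\Phi_t,\qquad B_t=t^n\,\bigl(P(\beta G_t)\bigr)\circ\Phi_t$$
are bounded in $L^2(D)$, and $A_t(q)=2^{-n}$.

By Montel's theorem and the compactness of $H_\beta$, there is a sequence $t\to0$ along which $A_t\to A$ and $B_t\to B$ locally uniformly on $D$, and $H_\beta G_t$ converges in $L^2(\Omega)$ to some $h$. Along this sequence, (3) gives
$$\|(\beta\circ\Phi_t)A_t-B_t\|_{L^2(D)}\le C\|H_\beta G_t-h\|+C\|h\|_{L^2(\Phi_t(D))}\longrightarrow0.$$

Since $\beta\circ\Phi_t\to\beta(f(\zeta))$ uniformly on $D$, we conclude that
$$\beta(f(\zeta))\,A(\zeta,v,w)=B(\zeta,v,w)\quad\text{on }D.$$
The functions $A$ and $B$ are holomorphic, and $A(q)=2^{-n}\ne0$. Therefore
$$\beta(f(\zeta))=\frac{B(\zeta,0,-1)}{A(\zeta,0,-1)}$$
is holomorphic near $\zeta=0$. $\qquad\blacksquare$

**Remark.** Suppose instead that the Levi form has rank $k$ at $p$, and that $b\Omega$ contains a complex manifold $M$ of dimension $n-1-k$ through $p$. Take $\zeta\in\mathbb C^{n-1-k}$ and $v\in\mathbb C^k$, and replace the exponent $n$ by $k+2$ in $g_t$, $A_t$ and $B_t$. The same proof shows that $\beta|_M$ is holomorphic near $p$.

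This also gives the extension for smooth symbols in [8, Remark 2]. Indeed, the tangent vector of any boundary disc through $p$ lies in the kernel of the Levi form, which is $T_pM$.

## 3. Proof of Theorem B

Translate so that $f(0)=0$, and choose a complex linear form $\ell$ with $\operatorname{Re}\ell<0$ on $\Omega$. The maximum principle gives $\ell\circ f\equiv0$. Put
$$g_j=e^{j\ell}/\|e^{j\ell}\|.$$
On any compact subset of $\Omega$ we have $\operatorname{Re}\ell\le-2c$ for some $c>0$, while $\Omega\cap\{\operatorname{Re}\ell>-c\}$ has positive volume. So the unit vectors $g_j$ tend to $0$ locally uniformly, hence weakly. By compactness, $\|H_\beta g_j\|\to0$.

Fix $\psi\in C_c^\infty(\Delta)$. For $0<s<1$ and continuous $u\in L^2(\Omega)$, define
$$\Lambda_su(z)=\int_\Delta u\bigl((1-s)f(\zeta)+sz\bigr)\,\psi_{\bar\zeta}(\zeta)\,dA(\zeta),\qquad z\in\Omega.$$
The argument of $u$ lies in $\Omega$ by convexity. Minkowski's inequality and a change of variables give
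$$\|\Lambda_su\|\le s^{-n}\|\psi_{\bar\zeta}\|_{L^1}\|u\|.$$

Integration by parts shows that $\Lambda_s$ annihilates holomorphic functions. Since $\ell\circ f=0$, it follows that
$$\Lambda_s(H_\beta g_j)(z)=\Lambda_s(\beta g_j)(z)=\frac{e^{js\ell(z)}}{\|e^{j\ell}\|}\,\Lambda_s\beta(z).$$
On $\Omega$ we have $|e^{js\ell}|\ge|e^{j\ell}|$. Hence, for each fixed $s$,
$$\inf_\Omega|\Lambda_s\beta|\le\|\Lambda_s(H_\beta g_j)\|\longrightarrow0\qquad(j\to\infty),$$
and so $\inf_\Omega|\Lambda_s\beta|=0$.

As $s\to0$, the functions $\Lambda_s\beta$ converge uniformly on $\Omega$ to the constant $\int_\Delta(\beta\circ f)\,\psi_{\bar\zeta}\,dA$. This constant must therefore be $0$. Since $\psi$ was arbitrary, $\beta\circ f$ is holomorphic by Weyl's lemma. $\qquad\blacksquare$

## 4. Proof of Theorem C

Write $\mathcal L_\varphi(\xi)=\sum\varphi_{z_j\bar z_k}\xi_j\bar\xi_k$. We use the directional form of Hörmander's estimate; see [9, §§4–5] or [2, Appendix].

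**(H2)** *Let $\Omega$ be pseudoconvex, $\varphi\in C^2(\Omega)$ strictly plurisubharmonic, and $\alpha=\sum\alpha_j\,d\bar z_j$ a $\bar\partial$-closed form with $L^2_{\rm loc}$ coefficients. Suppose that $|\sum\alpha_j\bar\xi_j|^2\le h\,\mathcal L_\varphi(\xi)$ on $\Omega$ for all $\xi\in\mathbb C^n$, where $h\ge0$ and $\int_\Omega he^{-\varphi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with $\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega he^{-\varphi}$.*

Call a function *approximable* on a compact set if it is a uniform limit there of holomorphic polynomials. We use the classical fact that convex domains are Runge: a holomorphic function on a convex domain is approximable on each compact subset.

**Lemma 1.** *Let $X\subset\mathbb C^n$ be compact and $\pi:X\to\mathbb R^m$ continuous. Suppose that $\beta\in C(X)$ is approximable on each fibre of $\pi$. Then for every $\varepsilon>0$ there are finitely many holomorphic polynomials $p_k$ and functions $\theta_k\in C_c^\infty(\mathbb R^m)$ with*
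$$\Bigl|\beta-\sum_k(\theta_k\circ\pi)\,p_k\Bigr|<\varepsilon\quad\text{on }X.$$

*Proof.* For $y\in\pi(X)$, choose a polynomial $p_y$ with $|\beta-p_y|<\varepsilon$ on $\pi^{-1}(y)$. By compactness, the same inequality holds on $\pi^{-1}(V_y)$ for some neighbourhood $V_y$ of $y$. Take a smooth partition of unity on $\pi(X)$ subordinate to finitely many $V_y$. $\square$

**Lemma 2.** *Let $F\subset\mathbb C^n$ be compact and convex. If $\beta\in C(F)$ is holomorphic along every affine analytic disc in $F$, then $\beta$ is approximable on $F$.*

*Proof.* We use induction on the real dimension of $F$, the case of a point being trivial. Translate so that $0$ is in the relative interior of $F$, and let $V$ be the real span of $F$.

Suppose that $V$ is a complex subspace. On the relative interior of $F$, the function $\beta$ is continuous and separately holomorphic, hence holomorphic. For $0<s<1$, the dilate $\beta(sz)$ is holomorphic on a convex neighbourhood of $F$ in $V$, so it is approximable on $F$. Let $s\to1$.

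Otherwise, choose a real linear form $\lambda$ that vanishes on $V$ but not on $iV$. The complex linear form $\ell(z)=\lambda(iz)+i\lambda(z)$ is real and nonconstant on $F$. Its fibres in $F$ are compact convex sets of smaller dimension, so by induction Lemma 1 applies with $\pi=\ell|_F$. Each $\theta_k\circ\ell$ is approximable on $F$ by the Weierstrass theorem, and hence so is $\beta$. $\square$

*Proof of Theorem C.* Assume $0\in\Omega$. Let $\mu$ be the Minkowski functional of $\Omega$, and put $\rho=\mu^4-1$. This is a convex $C^2$ function on $\mathbb C^n=\mathbb R^{2n}$, with $\Omega=\{\rho<0\}$ and $b\Omega=\{\rho=0\}$.

For each $y$, the set $\{\nabla\rho=y\}$ is the set of minimizers of the convex function $\rho(z)-y\cdot z$. It is therefore convex, and $\rho$ is affine on it. So the fibres of $\nabla\rho|_{b\Omega}$ are compact convex sets.

Fix $\varepsilon>0$. Lemmas 1 and 2 give a function
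$$\gamma=\sum_k\theta_k(\nabla\rho)\,p_k\in C^1(\overline\Omega)\qquad\text{with }|\beta-\gamma|<\varepsilon\text{ on }b\Omega.$$
In what follows, constants $C$ depend only on $\Omega$ and $\gamma$.

The real Hessian $R$ of $\rho$ is bounded and positive semidefinite on $\overline\Omega$, so $|R\xi|^2\le C\,R\xi\cdot\xi$. Also
$$4\mathcal L_\rho(\xi)=R\xi\cdot\xi+R(i\xi)\cdot(i\xi).$$
Since the $p_k$ are holomorphic, the chain rule gives
$$\Bigl|\sum_j\gamma_{\bar z_j}\bar\xi_j\Bigr|^2\le C\bigl(|R\xi|^2+|R(i\xi)|^2\bigr)\le C\,\mathcal L_\rho(\xi).\tag{4}$$

For $M\ge1$ take $\varphi=|z|^2+e^{M\rho}$. This weight is bounded on $\Omega$ independently of $M$, and
$$\mathcal L_\varphi(\xi)\ge|\xi|^2+Me^{M\rho}\mathcal L_\rho(\xi).$$
Thus the left side of (4) is at most $C\mathcal L_\varphi(\xi)$ throughout $\Omega$, and at most $(C/M)\mathcal L_\varphi(\xi)$ where $\rho>-1/M$.

For $g\in A^2(\Omega)$, solve $\bar\partial u=g\,\bar\partial\gamma$ by (H2). Then $u-\gamma g\in A^2(\Omega)$, so $H_\gamma g=(I-P)u$. Therefore
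$$\|H_\gamma g\|^2\le\|u\|^2\le\frac CM\|g\|^2+C\int_{\{\rho\le-1/M\}}|g|^2.\tag{5}$$

Now let $g_j\to0$ weakly in $A^2(\Omega)$ with $\|g_j\|\le1$. Then $g_j\to0$ uniformly on compact subsets of $\Omega$. Letting $j\to\infty$ and then $M\to\infty$ in (5) gives $\|H_\gamma g_j\|\to0$. Since $|\beta-\gamma|<\varepsilon$ outside a compact subset of $\Omega$,
$$\limsup_j\|H_\beta g_j\|\le\limsup_j\|(\beta-\gamma)g_j\|\le\varepsilon.$$
As $\varepsilon$ was arbitrary, $H_\beta$ is compact. $\qquad\blacksquare$
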